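# Lifting operators on $L_0$ by dyadic averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber proved that if $E$ is a closed locally convex subspace of $L_0$, then every operator $L_0\to L_0/E$ lifts uniquely to an operator $L_0\to L_0$. We give a short self-contained proof: the lifting is the uniform limit of dyadic averages of a nonlinear lifting. The proof uses one convexity estimate and no earlier lifting theorem. A variant treats complete galbed subspaces of arbitrary Hausdorff topological vector spaces.

## 1. Introduction

An *operator* is a continuous linear map, and an *F-space* is a complete metrizable topological vector space. Let $L_0=L_0[0,1]$ be the F-space of measurable functions, modulo equality almost everywhere, with the topology of convergence in measure. This topology is given by
$$\|f\|_0=\int_0^1\frac{|f|}{1+|f|}.$$
Let $\mathcal D_n$ be the partition of $[0,1)$ into $2^n$ dyadic intervals, and let $I',I''$ denote the two halves of an interval $I$.

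**Theorem 1.** *Let $E$ be a closed locally convex subspace of an F-space $X$, with quotient map $Q:X\to X/E$. For every operator $T:L_0\to X/E$ there is a unique operator $S:L_0\to X$ with $QS=T$.*

*Moreover, if $R:L_0\to X$ is any map, not necessarily linear, that is continuous at $0$ and satisfies $R(0)=0$ and $QR=T$, then*
$$Sf=\lim_{n\to\infty}\,4^{-n}\sum_{I\in\mathcal D_n}R(4^nf1_I)\qquad\text{uniformly in }f\in L_0.\tag{1}$$

The first assertion with $X=L_0$ is Faber's theorem [2, Theorem 2.1], which answered a question of Pełczyński. (Closedness of $E$ is stated in Faber's abstract and used in his proof.)

### Previous results

- Kalton and Peck [4, Theorem 3.6] proved the lifting theorem for locally bounded kernels; see also [5].
- Peck and Starbird [6] proved it for subspaces of $L_0$ isomorphic to the space of all sequences.
- Faber [2] proved it for locally convex subspaces of $L_0$. He remarked that his proof extends to subspaces of $L_0$ that are galbed in the sense of Turpin [7].
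- Cabello Sánchez [1] generalized the theorems of Kalton–Peck and Faber. He showed that a complete locally pseudoconvex subspace $E$ of a topological vector space $X$ is complemented whenever $X/E\cong L_0$.

### What is new

Existence and uniqueness in Theorem 1 are known, since they follow from [1] by a standard pull-back argument. The contribution here is formula (1) and the direct proof it gives. Section 2 contains that entire proof, and Section 3 compares it with earlier ones. Section 4, which is not needed for Faber's theorem, adapts the argument to prove a single statement containing all the results listed above.

Two ingredients are borrowed. Choosing small representatives of large multiples of $T(f1_I)$ goes back to Kalton and Peck and is also used by Faber. Correcting an almost additive map by rescaling and telescoping is Hyers's method [3].

## 2. Proof of Theorem 1

The relevant feature of $L_0$ is that a function with small support is small, however large its values:
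$$\|u\|_0\le 2^{-n}\quad\text{if $u$ vanishes outside some }I\in\mathcal D_n.\tag{2}$$

**A nonlinear lifting.** Fix an F-norm on $X$ and give $X/E$ the quotient F-norm $\|y\|=\inf\{\|x\|:Qx=y\}$. For each $f$ choose $R(f)\in X$ with $QR(f)=Tf$ and $\|R(f)\|\le2\|Tf\|$, taking $R(f)=0$ if $Tf=0$. So maps $R$ as in the theorem exist. Fix any such map and put
$$S_nf=4^{-n}\sum_{I\in\mathcal D_n}R(4^nf1_I).$$
Each $S_n$ is continuous at $0$ and satisfies $QS_n=T$.

**The estimate.** For a fixed scalar $a$, the defect
$$\Delta_a(u,v)=R(au+av)-aR(u)-aR(v)$$
lies in $E$, because $QR$ is linear, and it tends to $0$ as $u,v\to0$. Let $V$ be a convex neighbourhood of $0$ in $E$. By (2), once $n$ is large enough, depending only on $a$ and $V$, we have $\Delta_a(u,v)\in V$ for all $u,v$ vanishing outside an interval of $\mathcal D_n$. A sum of $2^n$ elements of $V$ lies in $2^nV$. So for these $n$,
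$$4^{-n}\sum_{I\in\mathcal D_n}\Delta_a(u1_I,v1_I)\in2^{-n}V\qquad\text{for all }u,v\in L_0.\tag{3}$$

**Convergence and continuity.** Since $1_I=1_{I'}+1_{I''}$,
$$S_nf-S_{n+1}f=4^{-n}\sum_{I\in\mathcal D_n}\Delta_{1/4}\bigl(4^{n+1}f1_{I'},\,4^{n+1}f1_{I''}\bigr).$$
This has the form (3), with $u$ and $v$ the restrictions of $4^{n+1}f$ to the left halves and the right halves. Hence, for all large $n$, all $m>n$ and all $f$,
$$S_nf-S_mf\in2^{-n}V+\dots+2^{-(m-1)}V\subset V.$$
Every neighbourhood of $0$ in $X$ contains such a $V$, because $E$ is locally convex. Since $X$ is complete, $S_n$ converges uniformly on $L_0$ to a map $S$. We have $QS=T$, and $S$ is continuous at $0$ because the convergence is uniform.

**Linearity.** By (3) again,
$$S_n(af+ag)-aS_nf-aS_ng=4^{-n}\sum_{I\in\mathcal D_n}\Delta_a(4^nf1_I,4^ng1_I)\longrightarrow0.$$
Thus $S(af+ag)=aSf+aSg$ for all $a,f,g$. Taking $a=1$ gives additivity, and then taking $g=0$ gives homogeneity. So $S$ is an operator.

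**Uniqueness.** The difference of two operators lifting $T$ is an operator $A:L_0\to E$. For each $V$ as above, (2) and convexity give
$$Af=2^{-n}\sum_{I\in\mathcal D_n}A(2^nf1_I)\in V$$
when $n$ is large. Hence $A=0$. ∎

## 3. Comparison with earlier proofs

For a locally bounded kernel one can work on a fixed small interval $I$. Rescaled small representatives of $t\,T(f1_I)$ converge as $t\to\infty$, because a single bounded neighbourhood controls the topology of $E$. One then proves that the limit is linear and, by a separate estimate, that it is continuous. This is the Kalton–Peck method. A locally convex kernel need not have a bounded neighbourhood, and there have been two ways around this.

1. Faber keeps $I$ fixed and obtains convergence almost everywhere outside a small exceptional set. Constructing that set takes the Khinchine and Paley–Zygmund inequalities and an exhaustion argument. He then needs a compatibility argument, a second limit as the intervals shrink, and a separate continuity estimate.
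2. One can reduce to the locally bounded case by homological constructions, using the quasi-Banach spaces associated with $E$. This is, as I recall it, the route of [1]; I have not rechecked the details there. A complete proof along these lines consists of the proof of the Kalton–Peck theorem followed by the reduction.

Formula (1) shrinks the intervals and increases the dilation at the same time. Shrinking the intervals puts the defects into any prescribed neighbourhood of $0$ in $E$, and the factor $4^{-n}$ outweighs their number, $2^n$. No limit on a fixed interval is needed, so the obstacle never arises. There is only one limit. Its existence and its linearity both come from (3), and its continuity comes from uniform convergence.

## 4. Galbed kernels and nonmetrizable spaces

A topological vector space $E$ is *galbed* if there are numbers $a_j>0$ with the following property: for every neighbourhood $V$ of $0$ there is a neighbourhood $W$ of $0$ such that
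$$a_1W+\dots+a_kW\subset V\qquad\text{for all }k.$$

Every locally pseudoconvex space is galbed, with $a_j=2^{-j}$. Indeed, its topology is given by $p$-seminorms $q$, where $p\in(0,1]$ may depend on $q$, and
$$q\Bigl(\sum_{j\le k}2^{-j}e_j\Bigr)\le(2^p-1)^{-1}\max_{j\le k}q(e_j).$$
This covers locally convex spaces and, by the Aoki–Rolewicz theorem [5], locally bounded spaces.

**Theorem 2.** *Let $E$ be a complete galbed subspace of a Hausdorff topological vector space $X$, with quotient map $Q$. For every operator $T:L_0\to X/E$ there is a unique operator $S:L_0\to X$ with $QS=T$.*

The case $X=L_0$ is the extension in Faber's remark. If $T$ is an isomorphism onto $X/E$, then $\mathrm{id}_X-ST^{-1}Q$ is a continuous projection onto $E$, which gives the theorem of [1].

Without a metric we cannot choose $R$ as before, so we work with sets of representatives instead.

**Proof.** Below, $U,V,W$ are balanced neighbourhoods of $0$ in $X$, and $V$ is closed. Enumerate the dyadic intervals, so that the numbers $a_j$ become a family $(a_I)$. Choose $c_0\ge c_1\ge\dots>0$ with $c_n\le a_I$ for all $I\in\mathcal D_n$.

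The map $Q$ is open. So by (2) there is a least integer $N_U\ge0$ such that $Tu\in QU$ whenever $u$ vanishes outside an interval of $\mathcal D_n$ with $n\ge N_U$. For $n\ge N_U$ and $I\in\mathcal D_n$, taking $u=f1_I/c_n$ shows that
$$A_I(f,U)=\{x\in c_nU:\ Qx=T(f1_I)\}$$
is nonempty. Put
$$C_n(f,U)=\sum_{I\in\mathcal D_n}A_I(f,U),\qquad C(f,U)=\bigcup_{n\ge N_U}C_n(f,U).$$
The sets $C(f,U)$ are nonempty subsets of the coset $Q^{-1}(Tf)$, and they decrease as $U$ decreases.

*Convergence.* Given $V$, use the hypothesis on $E$ to choose $U$ such that $V$ contains every finite sum $\sum_Ie_I$, taken over distinct dyadic intervals, with
$$e_I\in E\cap a_I(U+U+U).\tag{4}$$
We claim that $C(f,U)-C(f,U)\subset V$ for every $f$.

Let $x\in C_n(f,U)$ and $y\in C_m(f,U)$. By symmetry we may assume $n\le m$. If $n=m$, subtracting term by term writes $x-y$ as a sum of terms satisfying (4). If $n<m$, write $x=\sum_{I\in\mathcal D_n}x_I$ and $y=\sum_{I\in\mathcal D_m}x_I$ with $x_I\in A_I(f,U)$, and choose $x_I\in A_I(f,U)$ at the intermediate levels too. Then
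$$x-y=\sum_{k=n}^{m-1}\sum_{I\in\mathcal D_k}(x_I-x_{I'}-x_{I''}).$$
Each term satisfies (4), since $Q$ annihilates it and $c_{k+1}\le c_k\le a_I$. This proves the claim.

For fixed $f$, the sets $C(f,U)$ therefore form a Cauchy filter base in $Q^{-1}(Tf)$. This coset is complete, being a translate of $E$. Let $Sf$ be the limit. Then $QS=T$, and $Sf$ lies in the closure of every $C(f,U)$. So, with $V$ and $U$ as in the claim,
$$Sf-C(f,U)\subset V\qquad\text{for all }f\in L_0.\tag{5}$$
In the remaining steps $V$ is arbitrary and $U$ is chosen so that (5) holds.

*Linearity.* Given scalars $a,b$, choose $W\subset U$ with $aW+bW\subset U$. Let $n=N_W$, and take $x\in C_n(f,W)$ and $y\in C_n(g,W)$. Then $ax+by\in C_n(af+bg,U)$, so (5) gives
$$S(af+bg)-aSf-bSg\in V+aV+bV.$$
Since $V$ is arbitrary, the left side is $0$.

*Continuity.* Let $n=N_U$, and choose $W\subset c_nU$ such that the sum of $2^n$ copies of $W$ lies in $V$. For $f$ near $0$ we have $T(f1_I)\in QW$ for every $I\in\mathcal D_n$. Then $C_n(f,U)$ meets $V$, and (5) gives $Sf\in V+V$.

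*Uniqueness.* Let $S'$ be an operator with $QS'=T$. By (2), for large $n$ we have $S'(f1_I/c_n)\in U$ for all $I\in\mathcal D_n$, so $S'(f1_I)\in A_I(f,U)$. Hence $S'f\in C(f,U)$, and (5) gives $Sf-S'f\in V$. Therefore $S'=S$. ∎
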